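\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Nonexistence of self-shrinking double bubbles of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 53A10, 35C06}
\keywords{Mean curvature flow, clusters, triple junctions, self-shrinkers.}

\begin{abstract}
  We study rotationally symmetric clusters of hypersurfaces in
  $\R^{n+1}$, $n\ge2$, that meet at $120^\circ$ and shrink
  homothetically under mean curvature flow. We prove that no such
  cluster is a double bubble. More generally, the round sphere is the
  only compact one whose cells all meet the axis. For large $n$ the
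  same holds for all junction angles above a threshold close to
  $90^\circ$. Examples show that some restriction on the angles is
  necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}
\noindent
Mean curvature flow of hypersurfaces that meet along triple junctions
was investigated by Alexandre Freire \cite{Freire}, by Daniel Depner,
Harald Garcke, and Yoshihito Kohsaka \cite{DGK}, and by Felix Schulze
and Brian White \cite{SchulzeWhite}. These papers provide short-time
existence and a local regularity theory. Much less is known about
singularities. The simplest compact cluster with a junction is the
{\em double bubble}, which consists of three discs with a common
boundary and encloses two cells. In this paper we ask whether a double
bubble can shrink homothetically, so that both cells disappear at once.

Let $M\subset\R^{n+1}$ be a cluster of hypersurfaces that meet in
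threes at angles of $120^\circ$. The family $\sqrt{-2t}\,M$, $t<0$,
moves by mean curvature if and only if every face of $M$ satisfies
\begin{equation}\label{shrinker}
H=\langle x,\nu\rangle,
\end{equation}
where $\nu$ is a unit normal and $H=\operatorname{div}\nu$. In this
case we call $M$ self-shrinking. The components of
$\R^{n+1}\setminus M$ are its cells. We assume throughout that $M$ is
invariant under the rotations about the $x^{n+1}$-axis. The details
are in Section \ref{notation sec}.

For $n=1$ the question has been answered. A connected planar shrinker
with two triple junctions is homeomorphic either to a lens or to the
letter $\Theta$. Those of the first kind were classified by Xinfu Chen
and Jong-Shenq Guo \cite{ChenGuo} and by Oliver Schn\"urer et al.\
\cite{Lens}. Numerical work of J\"org H\"attenschweiler
\cite{Haettenschweiler} led to the conjecture that the second kind does
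not occur, and Pietro Baldi, Emanuele Haus, and Carlo Mantegazza proved
this in \cite{BHMTheta}. All of these proofs use the first integral
that Uwe Abresch and Joel Langer \cite{AbreschLanger} found for
shrinking curves.

For $n\ge2$ that first integral is lost. In \cite{BHMLens}, Baldi,
Haus, and Mantegazza constructed a self-shrinking lens of revolution in
$\R^3$. It is a model for a rotationally symmetric double bubble in
which only one cell collapses. To our knowledge it has remained open,
for every $n\ge2$, whether the whole double bubble can collapse
self-similarly. We show that it cannot.

\begin{theorem}\label{double thm}
  Let $n\ge2$. There is no self-shrinking double bubble of revolution
  in $\R^{n+1}$.
\end{theorem}

We assume neither convexity nor a reflection symmetry. Stephen Kleene
and Niels Martin M{\o}ller \cite{KleeneMoller} proved that a smooth
embedded self-shrinking sphere of revolution is round. Theorem
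\ref{double thm} is a special case of the following extension of their
result to clusters with any number of cells.

\begin{theorem}\label{sphere thm}
  Let $n\ge2$ and let $M\subset\R^{n+1}$ be a compact self-shrinking
  cluster of revolution. If every bounded cell of $M$ meets the axis,
  then $M$ is the sphere of radius $\sqrt n$ about the origin.
\end{theorem}

The assumption on the cells is needed because of the shrinking
doughnuts of Sigurd Angenent \cite{Angenent}. Both theorems follow from
a statement that also applies to non-compact clusters.

\begin{theorem}\label{lens thm}
  Let $n\ge2$ and let $M\subset\R^{n+1}$ be a self-shrinking cluster of
  revolution. Suppose that two faces of $M$ are discs with the same
  boundary. Then they meet the axis strictly on opposite sides of the
  origin. In particular, a bounded cell whose boundary consists of two
  such discs contains the origin.
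\end{theorem}

If the faces carry different surface tensions, the three angles at a
junction are no longer equal. Our proofs cover a range of such angles.
Define
\begin{equation}\label{alpha def}
c_n:=e^{-\frac12}\left(\frac n{n-1}\right)^{\frac{n-1}2},\qquad
\alpha_2:=\frac{2\pi}3,\qquad
\alpha_n:=\pi-\arcsin c_n\quad\text{for }n\ge3.
\end{equation}
The numbers $c_n$ increase to $1$, and
$c_3=\frac32e^{-1/2}>\frac{\sqrt3}2$. Hence
$\frac\pi2<\alpha_n\le\frac{2\pi}3$, and $\alpha_n\to\frac\pi2$ as
$n\to\infty$.

\begin{theorem}\label{angle thm}
  Let $n\ge2$.
  \begin{enumerate}[(i)]
  \item Theorems \ref{double thm}, \ref{sphere thm} and \ref{lens thm}
    remain true if the angles at the junctions are only required to lie
    in $[\alpha_n,\pi)$.
  \item There is $\epsilon_n>0$ such that for every
    $\alpha\in\left(\frac\pi2,\frac\pi2+\epsilon_n\right)$ there is a
    self-shrinking double bubble of revolution with angles $\alpha$,
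    $\alpha$ and $2\pi-2\alpha$.
  \end{enumerate}
\end{theorem}

There are two ingredients. The first is a bound for the angle through
which a profile curve can turn between the axis and the hyperplane
$\{x^{n+1}=0\}$. The planar proof in \cite{BHMTheta} also comes down to
a bound for a turning angle. In place of the first integral we use a
Sturm comparison and a monotone energy.

The second ingredient confines the discs of a cluster to half-spaces.
We obtain it by minimizing a quotient of distances over pairs of
points, in the manner of Gerhard Huisken \cite{Huisken}. As in the
adaptation of Huisken's argument to networks in \cite{Lens}, one has to
show that the minimum is not attained at a junction. The conclusion is
a half-space intersection property. For smooth shrinkers, properties of
this kind are known from work of Simon Brendle \cite{Brendle} and of
Keaton Naff and Jonathan Zhu \cite{NaffZhu}. Our quotient is a function
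of the hyperbolic distance in the half-space, and the idea of a
conformal change is already used in \cite{NaffZhu}.

Section \ref{notation sec} contains the definitions and the equations
for the profile curves. The turning angle is estimated in Section
\ref{angle sec}, and the distance comparison is carried out in Section
\ref{distance sec}. In Section \ref{proof sec} we combine the two and
prove the nonexistence results. The examples of Theorem
\ref{angle thm} (ii) are constructed in Appendix \ref{example app}.

Rotational symmetry is essential for Section \ref{angle sec}. We do not
know whether there are self-shrinking double bubbles without this
symmetry.

\section{Notation}\label{notation sec}
\noindent
From now on $n\ge2$. We write points of $\R^{n+1}$ as $(r\omega,z)$
with $r\ge0$ and $\omega\in S^{n-1}$, and we denote by $e$ the unit
vector in the $z$-direction. Vectors orthogonal to $e$ are called
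horizontal. A rotationally symmetric set is determined by its profile
in the half-plane $\Pi:=\{(r,z):r\ge0\}$.

\begin{definition}\label{cluster def}
  A {\em cluster of revolution} is a non-empty closed rotationally
  symmetric set $M\subset\R^{n+1}$ whose profile $\Gamma\subset\Pi$ is
  a properly embedded graph with finitely many edges, subject to the
  following conditions:
  \begin{enumerate}[(i)]
  \item The edges are smooth and regular up to their endpoints. They
    may be unbounded or closed. Their interior points lie in $\{r>0\}$.
  \item A vertex on the axis, called a {\em pole}, has degree one. The
    edge at a pole generates a hypersurface that is smooth there.
  \item A vertex off the axis, called a {\em junction}, has degree
    three. The three unit tangents pointing away from it divide the
    plane into three sectors with angles in $(0,\pi)$.
  \end{enumerate}
  The cluster is {\em self-shrinking} if the hypersurfaces generated by
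  the edges, its {\em faces}, satisfy \eqref{shrinker}. It is {\em
  admissible} if all angles in (iii) are at least $\alpha_n$.
\end{definition}

Clusters with angles of $120^\circ$ are admissible. By (iii), every
vector in the plane is a linear combination with non-negative
coefficients of the three tangents at a junction. A face is a compact
disc exactly if its edge joins a pole to a junction. The profile of a
double bubble of revolution consists of three such edges with a common
junction.

We parameterize an edge by arc length $s$ and write its tangent and
normal as $(r',z')=(\cos\beta,-\sin\beta)$ and
$\nu=(\sin\beta,\cos\beta)$. The principal curvatures of the face are
$k:=\beta'$ and, with multiplicity $n-1$, $\frac{\sin\beta}r$. Thus
\eqref{shrinker} becomes
\begin{equation}\label{ode}
r'=\cos\beta,\qquad z'=-\sin\beta,\qquad
\beta'=H-(n-1)\frac{\sin\beta}r,
\end{equation}
where $H=r\sin\beta+z\cos\beta$. We also set
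$$p:=r\cos\beta-z\sin\beta,\qquad
m:=r^{n-1}e^{-\frac12\left(r^2+z^2\right)}.$$
Then
$$H'=kp,\qquad m'=m\left((n-1)\frac{\cos\beta}r-p\right),\qquad
H\cos\beta-p\sin\beta=z.$$
Together with \eqref{ode}, these relations give
\begin{equation}\label{flux}
(m\sin\beta)'=mz,\qquad (mH)'=(n-1)\frac{mz}r.
\end{equation}
Since $mk=mH-(n-1)\frac{m\sin\beta}r$, it follows that
\begin{equation}\label{mk}
(mk)'=(n-1)\frac{m\sin\beta\cos\beta}{r^2}.
\end{equation}

A {\em cap of height $h$} is a solution of \eqref{ode} that starts at
the pole $(0,h)$ with $\beta(0)=0$. We consider it only as long as
$r>0$. For every $h\in\R$ there is exactly one such solution, and
$(r,z,\beta)$ depends continuously on $h$, uniformly on compact
intervals of existence. This is standard, see
\cite{BHMLens,DruganKleene}. Indeed, if we use $r$ as the variable near
the pole and put $v=\sin\beta$, then by \eqref{flux}
$$v(r)=\frac1{m(r)}\int\limits_0^r\frac{mz}{\sqrt{1-v^2}}\,d\rho,\qquad
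z(r)=h-\int\limits_0^r\frac v{\sqrt{1-v^2}}\,d\rho,$$
and the contraction principle applies on a short interval.

The cap of height $0$ lies on the line $\{z=0\}$, and the cap of height
$\sqrt n$ lies on the circle $\{r^2+z^2=n\}$. At the pole all principal
curvatures are equal to $\frac hn$. The reflection $z\mapsto-z$
preserves \eqref{shrinker}, so every statement about caps of positive
height has a counterpart for caps of negative height.

For clusters without junctions we will use the following part of
\cite[Theorem 2]{KleeneMoller}, stated in our normalization.

\begin{theorem}[\cite{KleeneMoller}]\label{KM thm}
  A smooth closed connected embedded hypersurface of revolution in
  $\R^{n+1}$ that satisfies \eqref{shrinker} is either the sphere of
  radius $\sqrt n$ about the origin or diffeomorphic to
  $S^1\times S^{n-1}$.
\end{theorem}

\section{The Turning Angle of a Cap}\label{angle sec}
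\noindent
This section is devoted to the following estimate.

\begin{proposition}[Angle bound]\label{angle prop}
  Consider a cap of height $h>0$ on an interval $[0,\ell]$ on which
  $z\ge0$. Then
  $$0<\beta<\alpha_n\quad\text{on }(0,\ell].$$
\end{proposition}

We first locate the point at which the cap becomes vertical, if there
is one. Beyond that point we control the cap by an energy.

\subsection{Estimates up to the First Vertical Tangent}
Wherever $\sin\beta>0$ we define
$$P:=\frac p{\sin\beta}=r\cot\beta-z,\qquad
Q:=m(rH-n\sin\beta),\qquad \sigma:=m\sin^2\beta.$$
The normal line of the cap meets the axis at height $-P$. By
\eqref{ode} we have $Q=m(rk-\sin\beta)$, so $Q$ is a positive multiple
of the difference of the principal curvatures. Differentiating, and
using \eqref{flux} for the second line, we find
\begin{align*}
P'&=\frac{\cos^2\beta}{\sin\beta}-\frac{rk}{\sin^2\beta}+\sin\beta
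=\frac{\sin\beta-rk}{\sin^2\beta},\\
Q'&=(n-1)mz+mH\cos\beta-nmz=mp\sin\beta.
\end{align*}
In other words,
\begin{equation}\label{PQ}
\sigma P'=-Q,\qquad Q'=\sigma P.
\end{equation}
We compare $P$ with the height $z$ by means of the Wronskian
$$W:=\sigma(zP'-Pz')=-zQ+Pm\sin^3\beta.$$
By \eqref{flux}, $(m\sin^3\beta)'=\sigma z+2\sigma k\cos\beta$. Hence
\eqref{PQ} yields
\begin{equation}\label{W}
W'=Q\sin\beta-z\sigma P-Q\sin\beta+P(\sigma z+2\sigma k\cos\beta)
=2\sigma Pk\cos\beta.
\end{equation}
On a cap of height $h>0$ we have $\frac{\sin\beta}r\to\frac hn$ as
$s\searrow0$. So $P$, $Q$ and $W$ extend continuously to the pole, with
\begin{equation}\label{initial}
P(0)=\frac nh-h,\qquad Q(0)=W(0)=0.
\end{equation}

\begin{lemma}\label{sign lem}
  Consider a cap of height $h>0$ such that $z\ge0$ on $[0,\ell]$ and
  $0<\beta<\frac\pi2$ on $(0,\ell)$. Then the following holds on
  $(0,\ell]$:
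  \begin{enumerate}[(i)]
  \item $k>0$.
  \item $P$ and $Q$ are both positive if $h<\sqrt n$, both zero if
    $h=\sqrt n$, and both negative if $h>\sqrt n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  As $n\ge2$, the function $mk$ vanishes at the pole. By \eqref{mk} it
  is strictly increasing. This proves (i), which is well known, compare
  \cite{BHMLens,DruganKleene}. In particular $\sin\beta>0$ on
  $(0,\ell]$.

  If $h=\sqrt n$, the cap is a circular arc about the origin and
  $P=Q=0$. Otherwise let $\delta\in\{1,-1\}$ be the sign of
  $\sqrt n-h$. Then $\delta P(0)>0$ by \eqref{initial}. Suppose that
  $P$ has a first zero $s_0\in(0,\ell]$. Integrating \eqref{PQ} and
  \eqref{W} over $(0,s_0)$ gives $\delta Q(s_0)>0$ and
  $\delta W(s_0)>0$. But $P(s_0)=0$ implies
  $$\delta W(s_0)=-z(s_0)\,\delta Q(s_0)\le0,$$
  a contradiction. So $\delta P>0$ on $[0,\ell]$, and then
  $\delta Q>0$ on $(0,\ell]$ by \eqref{PQ}.
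\end{proof}

\begin{lemma}[Position of the first vertical tangent]\label{vertical lem}
  In the situation of Lemma \ref{sign lem}, assume that
  $\beta(\ell)=\frac\pi2$ and $z(\ell)>0$. Then
  $$\sqrt{n-1}<r(\ell)<\sqrt n.$$
\end{lemma}
\begin{proof}
  At $s=\ell$ we have
  $$k=r-\frac{n-1}r,\qquad P=-z,\qquad Q=m\left(r^2-n\right).$$
  The lower bound follows from $k>0$. Since $P(\ell)<0$, Lemma
  \ref{sign lem} (ii) gives $Q(\ell)<0$, which is the upper bound.
\end{proof}

\subsection{Energy Estimates}
Let
$$F(r):=r^{n-1}e^{-\frac12r^2},\qquad E:=F(r)\sin\beta.$$
The function $F$ is strictly increasing on $\left[0,\sqrt{n-1}\right]$
and strictly decreasing afterwards. The constant in \eqref{alpha def}
is
\begin{equation}\label{cn}
c_n=\frac{F\left(\sqrt n\right)}{F\left(\sqrt{n-1}\right)}.
\end{equation}
Since $E=e^{\frac12z^2}m\sin\beta$, we obtain from \eqref{flux}
\begin{equation}\label{energy}
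E'=F(r)\,z\cos^2\beta.
\end{equation}
Thus $E$ is non-decreasing as long as $z\ge0$.

\begin{proof}[Proof of Proposition \ref{angle prop}]
  As $\beta'(0)=\frac hn>0$, the claim holds for small $s>0$. Suppose
  that it fails for the first time at $s_2\in(0,\ell]$.

  If $\beta(s_2)=0$, then $\beta'(s_2)\le0$, while \eqref{ode} gives
  $\beta'(s_2)=z(s_2)\ge0$. Hence $z(s_2)=0$. By uniqueness for
  \eqref{ode} the cap lies on $\{z=0\}$, which contradicts $h>0$.

  Therefore $\beta(s_2)=\alpha_n>\frac\pi2$, and $z$ is strictly
  decreasing on $[0,s_2]$. Let $s_*<s_2$ be the first point at which
  $\beta=\frac\pi2$. Then $z(s_*)>0$, so Lemma \ref{vertical lem} and
  \eqref{energy} imply
  \begin{equation}\label{trapped}
  F(r)\sin\beta\ge E(s_*)=F(r(s_*))>F\left(\sqrt n\right)
  \quad\text{on }[s_*,s_2].
  \end{equation}
  In view of \eqref{cn}, this shows that $\sin\beta>c_n$ and
  $r<\sqrt n$ on $[s_*,s_2]$. If $n\ge3$, then $\sin\beta(s_2)=c_n$,
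  and we have reached a contradiction.

  For $n=2$ the number $c_2=\sqrt{2/e}$ is slightly smaller than
  $\sin\alpha_2=\frac{\sqrt3}2$, so we have to take the growth of $E$
  into account. On the one hand, $E(s_2)\le\frac{\sqrt3}2F(1)$ and
  $E(s_*)>c_2F(1)$. Using $e<2.72$ we get
  \begin{equation}\label{upper}
  \log\frac{E(s_2)}{E(s_*)}<\frac12\log\frac{3e}8
  <\frac12\log1.02<\frac1{100}.
  \end{equation}

  On the other hand, let $s_1\in[s_*,s_2)$ be the last point at which
  $\beta=\frac\pi2$. On $[s_1,s_2]$ we regard
  $\psi:=\beta-\frac\pi2\in\left[0,\frac\pi6\right]$ as a function of
  $t:=z-z(s_2)\in[0,t_1]$. Then $\psi(0)=\frac\pi6$ and $\psi(t_1)=0$.
  As $r<\sqrt2$ and $z\cot\beta\le0$, equation \eqref{ode} gives
  $$-\frac{d\psi}{dt}=\frac k{\sin\beta}=r-\frac1r+z\cot\beta
  \le\frac1{\sqrt2}.$$
  Hence $\psi(t)\ge\frac\pi6-\frac t{\sqrt2}$, and in particular
  $t_1\ge\frac{\sqrt2\,\pi}6$. By \eqref{energy},
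  $(\log E)'=z\cot^2\beta\,\sin\beta$. Since $z\ge t$ and
  $\cot^2\beta=\tan^2\psi\ge\psi^2$, we conclude that
  \begin{align*}
  \log\frac{E(s_2)}{E(s_*)}\ge\log\frac{E(s_2)}{E(s_1)}
  &=\int\limits_0^{t_1}z\tan^2\psi\,dt\\
  &\ge\int\limits_0^{\sqrt2\,\pi/6}
  t\left(\frac\pi6-\frac t{\sqrt2}\right)^2dt
  =\frac16\left(\frac\pi6\right)^4>\frac1{96}.
  \end{align*}
  This contradicts \eqref{upper}.
\end{proof}

\section{Distance Comparison in a Half-Space}\label{distance sec}
\noindent
Proposition \ref{angle prop} gives no information about a cap after it
has passed through $\{z=0\}$. We now show that in a cluster such a cap
leaves no room for anything else in the half-space from which it came.

Let $M$ be a self-shrinking cluster of revolution, and consider an edge
that starts at a pole of height $h\ne0$. We say that this cap {\em
crosses} if some interior point of the edge lies on $\{z=0\}$. In that
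case its {\em dome} is the compact hypersurface generated by the arc
from the pole to the first such point. A dome contains no point of a
junction.

\begin{proposition}\label{dome prop}
  Let $M$ be a self-shrinking cluster of revolution. Suppose that a cap
  of height $h>0$ crosses, and let $D$ be its dome. Then
  $$M\cap\{z>0\}\subset D.$$
\end{proposition}

\begin{proof}
  By Proposition \ref{angle prop}, $\sin\beta>0$ on $D$ away from the
  pole. So $0\le z\le h$ on $D$, and the cap passes through $\{z=0\}$
  transversally. It follows that $D$ is relatively open in
  $M\cap\{z\ge0\}$. Therefore
  $$\tilde D:=\left(M\cap\{z\ge0\}\right)\setminus D$$
  is closed and has positive distance from $D$. Suppose that $\tilde D$
  meets $\{z>0\}$, and consider
  $$Z(x,\tilde x):=\frac{|x-\tilde x|^2}{z(x)\,z(\tilde x)},\qquad
  x\in D\cap\{z>0\},\quad\tilde x\in\tilde D\cap\{z>0\}.$$

  \textbf{Existence of a minimum:} We have $z(x)\le h$ and
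  $z(\tilde x)\le h+|x-\tilde x|$. So an upper bound for $Z$ gives
  upper bounds for $|x-\tilde x|$ and $z(\tilde x)$. As $|x-\tilde x|$
  is bounded away from zero, it then gives positive lower bounds for
  both heights. Thus the sublevel sets of $Z$ are compact, and $Z$
  attains a minimum $c>0$.

  From now on $(x,\tilde x)$ is a minimizing pair, $z$ and $\tilde z$
  are the two heights, and $d:=\tilde x-x$. Then
  \begin{equation}\label{contact}
  |d|^2=cz\tilde z.
  \end{equation}
  The restriction to $D\times\tilde D$ of
  $$f(y,\tilde y):=|y-\tilde y|^2
  -c\langle y,e\rangle\langle\tilde y,e\rangle$$
  is non-negative and vanishes at $(x,\tilde x)$.

  \textbf{First derivatives:} At $(x,\tilde x)$, the Euclidean
  gradients of $f$ with respect to $y$ and $\tilde y$ are $-V$ and
  $\tilde V$, where
  $$V:=2d+c\tilde z\,e,\qquad\tilde V:=2d-cz\,e.$$
  Write $d=au+(\tilde z-z)e$ with $a\ge0$ and a horizontal unit vector
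  $u$, and set $\lambda:=\sqrt{c(c+4)}$. Expanding the inner products
  and using \eqref{contact}, we get
  \begin{equation}\label{VV}
  |V|=\lambda\tilde z,\qquad|\tilde V|=\lambda z,\qquad
  \langle V,\tilde V\rangle=\lambda^2z\tilde z-2ca^2.
  \end{equation}

  Suppose that $\tilde x$ lies on the sphere generated by a junction.
  By minimality, $\tilde V$ is orthogonal to this sphere and has
  non-negative inner product with the three tangents of the profile
  that point away from the junction. By Definition \ref{cluster def}
  (iii) this forces $\tilde V=0$, contrary to \eqref{VV}. Hence $M$ is
  a smooth hypersurface near both $x$ and $\tilde x$, and
  $$N:=\frac V{\lambda\tilde z},\qquad
  \tilde N:=\frac{\tilde V}{\lambda z}$$
  are unit normals at these points.

  \textbf{Second derivatives:} Let $A$ and $\tilde A$ be the second
  fundamental forms with respect to $N$ and $\tilde N$, with the sign
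  for which a geodesic through $x$ with velocity $\xi$ has acceleration
  $-A(\xi,\xi)N$. By \eqref{shrinker} their traces are
  $\langle x,N\rangle$ and $\langle\tilde x,\tilde N\rangle$. The
  Hessian of $f|_{D\times\tilde D}$ at $(x,\tilde x)$ is the quadratic
  form
  $$B(\xi,\tilde\xi)=2|\xi-\tilde\xi|^2
  -2c\langle\xi,e\rangle\langle\tilde\xi,e\rangle
  +\lambda\tilde z\,A(\xi,\xi)-\lambda z\,\tilde A(\tilde\xi,\tilde\xi),$$
  and it is positive semi-definite.

  Both normals lie in the plane spanned by $u$ and $e$. Let $R$ be the
  rotation of this plane by a right angle with $Ru=e$, and let
  $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis of its orthogonal
  complement. Put $\tilde\xi_i:=\xi_i$ for $i<n$, $\xi_n:=RN$ and
  $\tilde\xi_n:=R\tilde N$. This gives orthonormal bases of the two
  tangent spaces. By \eqref{VV},
  $$|\xi_n-\tilde\xi_n|^2=2-2\langle N,\tilde N\rangle
  =\frac{4ca^2}{\lambda^2z\tilde z}
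  =c\langle N,u\rangle\langle\tilde N,u\rangle
  =c\langle\xi_n,e\rangle\langle\tilde\xi_n,e\rangle.$$
  So the first two terms of $B(\xi_n,\tilde\xi_n)$ cancel. For $i<n$
  the first two terms of $B(\xi_i,\tilde\xi_i)$ both vanish. Summing
  over $i$ and using \eqref{contact}, we obtain
  $$\sum_{i=1}^nB(\xi_i,\tilde\xi_i)
  =\langle x,V\rangle-\langle\tilde x,\tilde V\rangle
  =-2|d|^2+2cz\tilde z=0.$$

  Since $B$ is positive semi-definite, every $(\xi_i,\tilde\xi_i)$ lies
  in the kernel of the associated bilinear form. As $n\ge2$, the vector
  $\xi_1=\tilde\xi_1$ is horizontal. Pairing $(\xi_1,\xi_1)$ with
  $(\xi_1,0)$ therefore gives
  $$\lambda\tilde z\,A(\xi_1,\xi_1)=0.$$
  If $x$ is the pole, however, then $|A(\xi_1,\xi_1)|=\frac hn>0$. At
  any other point of $D$ we have $\sin\beta>0$. There the horizontal
  tangent vectors are those tangent to the orbit of the rotations, so
  $|A(\xi_1,\xi_1)|=\frac{\sin\beta}r>0$. In both cases we have a
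  contradiction.
\end{proof}

\section{Proof of Theorems \ref{double thm}, \ref{sphere thm} and
  \ref{lens thm}}\label{proof sec}
\noindent
In this section $M$ is an admissible self-shrinking cluster of
revolution with profile $\Gamma$. The arguments thus also prove Theorem
\ref{angle thm} (i).

\begin{proof}[Proof of Theorem \ref{lens thm}]
  The two discs are generated by caps $\gamma_1$ and $\gamma_2$ of
  different heights $h_1$ and $h_2$ that end at the same junction $O$.
  Suppose that the claim is false. After a reflection and a relabeling
  we have $h_1>h_2\ge0$.

  We first show that both caps lie in $\{z\ge0\}$. Let $h_2>0$. If one
  of the caps crossed, then the pole of the other one would be a point
  of $M\cap\{z>0\}$ outside the dome. This is excluded by Proposition
  \ref{dome prop}. Now let $h_2=0$. Then $\gamma_2$ lies on $\{z=0\}$,
  and so does $O$. By Definition \ref{cluster def} (iii), at least one
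  edge leaves $O$ into $\{z>0\}$. If $\gamma_1$ crossed, Proposition
  \ref{dome prop} would imply that the profile of its dome contains
  points arbitrarily close to $O$, and hence $O$ itself. This is
  impossible.

  Let $\beta_1$ and $\beta_2$ be the values of $\beta$ with which the
  caps arrive at $O$. By Proposition \ref{angle prop} we have
  $0<\beta_1<\alpha_n$ and $0\le\beta_2<\alpha_n$. The angle between
  the two caps at $O$ is therefore $|\beta_1-\beta_2|<\alpha_n$. This
  contradicts admissibility.

  The last assertion holds because the region enclosed by the two discs
  contains the open segment between their poles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double thm}]
  By Theorem \ref{lens thm}, the heights of the three discs would be
  non-zero and have pairwise opposite signs. There are no such numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere thm}]
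  A simple closed curve in $\Gamma$ contains no pole, so it lies in
  $\{r>0\}$. It would enclose the profile of a bounded cell that misses
  the axis. Hence every component of $\Gamma$ is a finite tree. Its
  leaves are poles and its other vertices are junctions.

  Let $T$ be a component that contains a junction. If there is only one
  junction, then $T$ generates a double bubble, which we have just
  excluded. Otherwise the junctions of $T$ and the edges between them
  form a tree with at least two leaves $O_1$ and $O_2$. Each $O_i$ is
  the endpoint of two caps $\gamma_i^+$ and $\gamma_i^-$. By Theorem
  \ref{lens thm} we can label them so that their heights satisfy
  $$h_i^-<0<h_i^+,\qquad i=1,2.$$
  There are thus two poles on each side of $\{z=0\}$. By Proposition
  \ref{dome prop} and its mirror image, none of the four caps crosses.
  So $\gamma_i^+\subset\{z\ge0\}$, $\gamma_i^-\subset\{z\le0\}$, and
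  $O_i\in\{z=0\}$.

  By Proposition \ref{angle prop}, $z$ is strictly monotone along each
  of these caps. Thus $\gamma_i^+\cup\gamma_i^-$ is the graph
  $\{r=\rho_i(z)\}$ of a continuous function on $[h_i^-,h_i^+]$. It is
  the boundary, relative to $\Pi$, of
  $$K_i:=\left\{(r,z):h_i^-\le z\le h_i^+,\ 0\le r\le\rho_i(z)\right\}.$$
  The interior angle of $K_i$ at $O_i$ is the sum of the values of
  $|\beta|$ with which the two caps arrive. By Proposition
  \ref{angle prop} it is less than $2\alpha_n$. The third edge at $O_i$
  cannot divide this angle into two parts of size at least $\alpha_n$.
  So it leaves $O_i$ into the complement of $K_i$.

  The set $T\setminus(\gamma_i^+\cup\gamma_i^-)$ is connected and does
  not meet the relative boundary of $K_i$. It is therefore disjoint
  from $K_i$. For $i=1$ this shows that the pole $(0,h_2^+)$ does not
  belong to $K_1$, that is, $h_2^+>h_1^+$. For $i=2$ it shows that
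  $h_1^+>h_2^+$. This is a contradiction.

  We conclude that $\Gamma$ has no junctions. Each of its components is
  an arc between two poles and generates a smooth embedded
  hypersurface diffeomorphic to $S^n$. By Theorem \ref{KM thm} this
  hypersurface is the sphere of radius $\sqrt n$ about the origin. In
  particular there is only one component.
\end{proof}

\begin{appendix}
\section{Existence of Shrinking Double Bubbles with Unequal Angles}
\label{example app}
\noindent
The sphere of radius $\sqrt n$ together with its equatorial disc solves
\eqref{shrinker}, with angles $\frac\pi2$, $\frac\pi2$ and $\pi$. We
perturb this configuration.

\begin{proof}[Proof of Theorem \ref{angle thm} (ii)]
  The cap of height $\sqrt n$ has $\beta(s)=s/\sqrt n$ and meets
  $\{z=0\}$ orthogonally at $s=\frac\pi2\sqrt n$. By continuous
  dependence, a cap of height $h$ close to $\sqrt n$ first meets
  $\{z=0\}$ at a parameter $\ell(h)$ that depends continuously on $h$.
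  So $\theta(h):=\beta(\ell(h))$ is continuous, and
  $\theta(\sqrt n)=\frac\pi2$. By \eqref{ode}, $k$ is a continuous
  function of $(r,z,\beta)$ for $r>0$. For $h$ close enough to
  $\sqrt n$ we therefore have
  \begin{equation}\label{close}
  \beta<\tfrac\pi2\quad\text{on }\left[0,\tfrac\pi4\sqrt n\right],\qquad
  k>0\quad\text{on }\left[\tfrac\pi4\sqrt n,\ell(h)\right].
  \end{equation}
  Moreover, $\beta>0$ on $(0,\ell(h)]$ by Proposition \ref{angle prop}.

  Let in addition $h>\sqrt n$. If $\beta<\frac\pi2$ held on all of
  $(0,\ell(h))$, then $P=r\cot\beta\ge0$ at $\ell(h)$, contrary to
  Lemma \ref{sign lem} (ii). Hence $\beta$ attains the value
  $\frac\pi2$ before $\ell(h)$, and \eqref{close} gives
  $\theta(h)>\frac\pi2$.

  By the intermediate value theorem, $\theta$ attains every value
  $\alpha$ in some interval
  $\left(\frac\pi2,\frac\pi2+\epsilon_n\right)$. Take the corresponding
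  cap on $[0,\ell(h)]$, its reflection in $\{z=0\}$, and the segment
  from the origin to their common endpoint. As $z$ is strictly monotone
  along the cap, these three arcs are embedded and meet only at that
  point. They generate a self-shrinking double bubble with angles
  $\alpha$, $\alpha$ and $2\pi-2\alpha$.
\end{proof}
\end{appendix}

\end{document}
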